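\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\sigma_\varnothing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Short Proofs in the Metric Geometry of Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Che, Galaz-Garc\'ia, Guijarro, and Membrillo Solis proved that the space $\DD_p(X,A)$ of persistence diagrams on a metric pair inherits completeness, separability, geodesicity and, for $p=2$, non-negative curvature from $X$. We derive this theorem from two elementary lemmas. The first lifts all matchings, at no extra cost, to a single $\ell^p$-product of copies of $X$. The second writes the cost of a matching as a lower semicontinuous function on a compact set. We also give short proofs of the other main results of these authors, on Gromov--Hausdorff continuity, the space of directions at the empty diagram, Fr\'echet means, and dimension.
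\end{abstract}

\subjclass[2020]{53C23, 55N31, 54F45}
\keywords{Persistence diagram, metric pair, Alexandrov space, optimal matching}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Persistent homology \cite{ELZ} summarizes a data set by a multiset of points in the plane, its persistence diagram \cite{CEH}. Two diagrams are compared by matching their points, with the option of discarding points into the diagonal $\Delta$. To do statistics with diagrams one needs to understand the resulting metric spaces $\DD_p(\R^2,\Delta)$. Mileyko, Mukherjee, and Harer \cite{MMH} proved that they are complete and separable for $p<\infty$, and Turner et al.\ \cite{TMMH} found that $\DD_2(\R^2,\Delta)$ is non-negatively curved.

The construction makes sense for any metric space $X$ and any non-empty closed subset $A$ \cite{BE1}. Che, Galaz-Garc\'ia, Guijarro, and Membrillo Solis \cite{CGGM} developed the geometry of the spaces $\DD_p(X,A)$ in this generality.

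\subsection*{Our contributions}
The main purpose of this article is to give a short proof of the central structure theorem of \cite{CGGM}, Theorem~\ref{t:B} below. The same elementary approach handles the other four main theorems of that paper, so we prove all five, keeping the original lettering. No result about persistence diagrams is assumed. The first theorem concerns the dependence on the pair.

\begin{theorem}\label{t:A}
Let $1\leq p\leq\infty$. The assignment $(X,A)\mapsto(\DD_p(X,A),\emp)$ is sequentially continuous for Gromov--Hausdorff convergence exactly when $p=\infty$.
\end{theorem}

Call $A$ \emph{distance minimizing}, as in \cite{BH}, if every point of $X$ has a nearest point in $A$. This is automatic when $X$ is proper, which is the hypothesis made in \cite{CGGM} for items (3) and (4) of the next theorem.

\begin{theorem}\label{t:B}
Let $(X,A)$ be a metric pair and $1\leq p<\infty$.
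\begin{enumerate}
\item $\DD_p(X,A)$ is complete whenever $X$ is.
\item $\DD_p(X,A)$ is separable whenever $X$ is.
\item $\DD_p(X,A)$ is geodesic whenever $X$ is and $A$ is distance minimizing.
\item $\DD_2(X,A)$ is a non-negatively curved Alexandrov space whenever $X$ is and $A$ is distance minimizing.
\end{enumerate}
\end{theorem}

The two laborious steps in the usual proofs are completeness and the existence of optimal matchings. For the first, we use a product of copies of $X$ based at a point which repeats every element of $A$ uncountably often. A diagram can never exhaust this supply, so every matching lifts to the product (Lemma~\ref{l:lift}), and Cauchy sequences lift with them. For the second, we charge the cost of each matched pair to whichever of its points comes first in a fixed enumeration. The cost then becomes a sum of lower semicontinuous functions of one variable each (Lemma~\ref{l:opt}). Neither argument splits a diagram into upper and lower parts, uses measures, or uses any compactness in $X$.

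The next result describes the space of directions $\Sigma_{\emp}$ at the empty diagram. A \emph{radial geodesic} from $\emp$ to a diagram with points $x_i\notin A$ is a path of diagrams obtained by moving, for each $i$, along a shortest geodesic $\xi_i$ from $A$ to $x_i$.

\begin{theorem}\label{t:C}
Assume the hypotheses of Theorem~\ref{t:B}(4). Then $\Sigma_{\emp}$ has diameter at most $\pi/2$, and the directions of finite diagrams form a dense subset of it. If $\xi=(\xi_i)$ and $\eta=(\eta_j)$ are radial geodesics to non-empty diagrams $\sigma$ and $\tau$, with points $x_i$ and $y_j$, then
\begin{equation}\label{e:angle}
d_2(\sigma,\emp)\,d_2(\tau,\emp)\cos\angle(\xi,\eta)=\sup_M\sum_{(i,j)\in M}d(x_i,A)\,d(y_j,A)\cos\angle(\xi_i,\eta_j),
\end{equation}
where $M$ runs over the partial bijections such that $\xi_i(0)=\eta_j(0)$ for all $(i,j)\in M$.
\end{theorem}

A \emph{Fr\'echet mean} of a measure $\mu$ on $\DD_p(X,A)$ is a minimizer of $F(\sigma)=\int d_p(\sigma,\tau)^2\,d\mu(\tau)$.

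\begin{theorem}\label{t:D}
Let $X$ be proper and $1\leq p<\infty$. Every Borel probability measure on $\DD_p(X,A)$ with finite second moment has a Fr\'echet mean.
\end{theorem}

This covers both cases treated in \cite{CGGM}: compact support, and tightness with rate of decay $q>\max\{2,p\}$. Properness is omitted from the statement there, but it is assumed in the compactness criterion on which that proof relies. Example~\ref{x:mean} shows that the statement is false without it.

Finally, let $\Delta_n=\{(v,v):v\in\R^n\}\subset\R^{2n}$.

\begin{theorem}\label{t:E}
For $n\geq1$ and $1\leq p<\infty$, the covering, Hausdorff, asymptotic, Assouad, and Assouad--Nagata dimensions of $\DD_p(\R^{2n},\Delta_n)$ are all infinite.
\end{theorem}

\subsection*{Related work}
Bubenik and Hartsock \cite{BH} proved Theorem~\ref{t:B} with the distance minimizing hypothesis, as well as the existence of optimal matchings under it. Their completeness proof, like that of \cite{CGGM}, adapts the chain of truncation lemmas in \cite{MMH}. The optimal matchings in \cite{CGGM} come from diagonal arguments in $X$, following Chowdhury \cite{Cho}. Another approach, due to Divol and Lacombe \cite{DL} and extended to proper pairs by Che \cite{Che}, passes through optimal partial transport of Radon measures. Completeness theorems for spaces of countable multisets also appear in the work of Bubenik and Elchesen \cite[Section 6]{BE2} and, for pointed spaces and in terms of enumerations, of Azamov, Daniels, and Tanaka \cite[Theorem 3.20]{ADT}.

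Transferring geometry from a space of labelled configurations is an old idea. Completeness and lower curvature bounds descend to metric quotients \cite{BGP}. Harms, Michor, Pennec, and Sommer \cite{HMPS} lift Cauchy sequences from finite symmetric products just as we do below. Bauer, M\'emoli, Needham, and Nishino \cite{BMNN} treat Wasserstein spaces by submetries from nonlinear Lebesgue spaces. Limits of partial matchings are used for the bottleneck distance by Chazal, de Silva, Glisse, and Oudot \cite{CSGO}. What we add is the particular product in Lemma~\ref{l:lift}, which makes lifting immediate for every pair $(X,A)$, and the cost formula \eqref{e:cost}.

Lemma~\ref{l:match} and the separability argument are standard. Once optimal matchings are available, interpolating matched points and summing the comparison inequality are the arguments of \cite{TMMH,Cho,CGGM}. In Theorem~\ref{t:A}, the induced map and the counterexample are essentially those of \cite{CGGM}. Theorem~\ref{t:D} is proved by the direct method, as in the planar results of \cite{DL} and Jaffe \cite{Jaf}. The use of large cubes in Theorem~\ref{t:E} follows Mitra and Virk \cite{MV}.

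\subsection*{Organization}
Section~\ref{s:pre} contains the definitions and the lifting lemma, and Section~\ref{s:GH} proves Theorem~\ref{t:A}. Theorem~\ref{t:B} is proved in Sections~\ref{s:comp}--\ref{s:curv}, which depend only on Section~\ref{s:pre}. Theorems~\ref{t:C} and~\ref{t:E} are proved in Sections~\ref{s:dir} and~\ref{s:dim}, and Theorem~\ref{t:D} in Appendix~\ref{s:mean}.

\section{Preliminaries}\label{s:pre}

In this section, we fix notation and record two ways of computing the distance between diagrams. Throughout, $1\leq p\leq\infty$ unless a restriction is stated.

\subsection{Metric pairs and persistence diagrams}
A \emph{metric pair} $(X,A)$ consists of a metric space and a non-empty closed subset. The \emph{height} of $x\in X$ is $h(x)=d(x,A)$; it is a $1$-Lipschitz function. A \emph{diagram} is a countable multiset in $X$, where points of $A$ are disregarded. A family $x=(x_i)$ in $X$ with countably many terms outside $A$ thus defines a diagram $[x]$. If its index set is countable, we call $x$ a \emph{list} of $[x]$. By adding points of $A$, any diagram can be given a list indexed by $\NN$.

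A \emph{pairing} of diagrams $\sigma$ and $\tau$ consists of lists $u$ of $\sigma$ and $v$ of $\tau$ with the same index set. Its \emph{cost} is $\|(d(u_k,v_k))_k\|_p$, and $d_p(\sigma,\tau)$ is the infimum of these costs. The space $\DD_p(X,A)$ consists of the diagrams at finite distance from the empty diagram $\emp$. These are the definitions of \cite{CGGM}, where pairings are called bijections.

A \emph{matching} between lists $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$ is a bijection from a subset of $I$ to a subset of $J$. Its \emph{cost} is the $\ell^p$-norm of the family formed by the distances $d(x_i,y_j)$ between matched terms and the heights of all unmatched terms.

\begin{lem}\label{l:match}
For any lists $x$ and $y$, the distance $d_p([x],[y])$ is the infimum of the costs of the matchings between $x$ and $y$. In particular, $d_p([x],\emp)=\|(h(x_i))_i\|_p$.
\end{lem}

\begin{proof}
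Given a matching, pair its $k$-th unmatched term $z$ with a point of $A$ at distance at most $h(z)+2^{-k}\eps$ from $z$. This gives a pairing and raises the cost by at most $\eps$. Conversely, given a pairing, keep only the pairs with both points outside $A$. This gives a matching of no greater cost, since a point paired with a point of $A$ contributes at least its height.
\end{proof}

\subsection{Lifting to a product}
Let $\Lambda=A\times\R$, regarded only as an index set, and define $o\colon\Lambda\to X$ by $o_{(a,r)}=a$. For $x,y\colon\Lambda\to X$, put
\[
d_L(x,y)=\|(d(x_i,y_i))_{i\in\Lambda}\|_p .
\]
Let $L$ be the set of all $x$ that differ from $o$ at only countably many indices and satisfy $d_L(x,o)<\infty$. By Minkowski's inequality, $(L,d_L)$ is a metric space.

\begin{lem}\label{l:lift}
Let $x\in L$.
\begin{enumerate}
\item We have $[x]\in\DD_p(X,A)$, and $d_p([x],[y])\leq d_L(x,y)$ for all $y\in L$.
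\item For every pairing of $[x]$ with a diagram $\tau$, of cost $c<\infty$, there is $y\in L$ with $[y]=\tau$ and $d_L(x,y)=c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), restrict $x$ and $y$ to the countable set where at least one of them differs from $o$. This is a pairing of cost $d_L(x,y)$. Taking $y=o$ shows that $[x]\in\DD_p(X,A)$.

For (2), let $(u_k,v_k)_{k\in K}$ be the pairing. The families $u$ and $x$ have the same terms outside $A$, with multiplicity, and $x$ takes each value in $A$ uncountably often. So there is an injection $\iota\colon K\to\Lambda$ with $x_{\iota(k)}=u_k$ whose image contains every $i$ with $x_i\notin A$. Set $y_{\iota(k)}=v_k$, and $y_i=x_i$ for $i\notin\iota(K)$.
\end{proof}

Taking $x=o$ in (2), every diagram in $\DD_p(X,A)$ is the image of a point of $L$, which we call a \emph{lift} of it. Applying (2) twice at the same $x$, and then (1), gives the triangle inequality for $d_p$.

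\subsection{Alexandrov spaces}
A \emph{geodesic} is a map $\gamma\colon[0,1]\to X$ with $d(\gamma(s),\gamma(t))=|s-t|\,|\gamma|$, where $|\gamma|=d(\gamma(0),\gamma(1))$. A space is \emph{geodesic} if any two points are joined by a geodesic. A \emph{non-negatively curved Alexandrov space} is a complete geodesic space in which
\begin{equation}\label{e:T}
d(z,\gamma(t))^2\geq(1-t)\,d(z,\gamma(0))^2+t\,d(z,\gamma(1))^2-t(1-t)|\gamma|^2
\end{equation}
for all points $z$, all geodesics $\gamma$, and all $t\in[0,1]$. The right-hand side is the corresponding squared distance in a Euclidean comparison triangle. By the globalization theorem \cite{BGP}, it is equivalent to require \eqref{e:T} only locally.

For Theorem~\ref{t:C} we need two standard facts about these spaces \cite{BBI,BGP}. First, geodesics do not branch, so $\gamma|_{[0,1/2]}$ is, up to parametrization, the only geodesic between its endpoints. Second, non-constant geodesics $\xi,\eta$ with a common initial point make a well-defined angle, given by
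\begin{equation}\label{e:cos}
|\xi|\,|\eta|\cos\angle(\xi,\eta)=\lim_{t\to0}\frac{t^2|\xi|^2+t^2|\eta|^2-d(\xi(t),\eta(t))^2}{2t^2}.
\end{equation}
The \emph{space of directions} at a point is the completion, for the angle metric, of the set of geodesics leaving it, taken modulo angle zero.

\section{Gromov--Hausdorff continuity}\label{s:GH}

In this section, we prove Theorem~\ref{t:A}. We write $\overline B_R(S)=\{x:d(x,S)\leq R\}$.

\begin{defn}[\cite{CGGM}]
An \emph{$(\eps,R)$-approximation} from $(X',A')$ to $(X,A)$ is a map $f\colon\overline B_R(A')\to X$ such that
\begin{enumerate}
\item $f$ changes distances by at most $\eps$;
\item the Hausdorff distance between $f(A')$ and $A$ is at most $\eps$;
\item every point of $\overline B_R(A)$ has distance at most $\eps$ from the image of $f$.
\end{enumerate}
A sequence $(X_n,A_n)$ \emph{converges} to $(X,A)$ if there are $(\eps_n,R_n)$-approximations from $(X_n,A_n)$ to $(X,A)$ with $\eps_n\searrow0$ and $R_n\nearrow\infty$. For pointed pseudometric spaces, use the same definition with the base points as subsets.
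\end{defn}

\begin{prop}\label{p:GH}
An $(\eps,R)$-approximation $f$ from $(X',A')$ to $(X,A)$ induces a $(3\eps,R)$-approximation $f_*$ from $(\DD_\infty(X',A'),\emp)$ to $(\DD_\infty(X,A),\emp)$.
\end{prop}

\begin{proof}
The ball $\overline B_R(\emp)$ consists of the diagrams with all heights at most $R$. On it, put $f_*[x]=[f\circ x]$, using a list $x$ with no terms in $A'$. Then $f_*\emp=\emp$. By (1) and (2), $f$ changes distances and heights by at most $2\eps$. It therefore changes the cost of each matching by at most $2\eps$, so $f_*$ changes $d_\infty$ by at most $2\eps$ by Lemma~\ref{l:match}.

Given $[y]\in\overline B_R(\emp)$ in the target, use (3) to choose $x_j\in\overline B_R(A')$ with $d(f(x_j),y_j)<2\eps$. Match $f(x_j)$ with $y_j$ when $x_j\notin A'$. The remaining $y_j$ have height at most $3\eps$, by (2). Hence $d_\infty(f_*[x],[y])\leq3\eps$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:A}}
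Proposition~\ref{p:GH} settles $p=\infty$. Let $p<\infty$. The pairs $(\{0,1/n\},\{0\})$ converge to $(\{0\},\{0\})$, whose diagram space is a point. The diagram with $\lceil n^p\rceil$ copies of $1/n$ has distance between $1$ and $2$ from $\emp$. So there is no $(\eps,R)$-approximation from the $n$-th diagram space to a point with $\eps<1$ and $R\geq2$.\qed

\section{Completeness and separability}\label{s:comp}

In this section, we prove the first two items of Theorem~\ref{t:B}. From now on, $p<\infty$.

\begin{prop}\label{p:complete}
If $X$ is complete, so is $\DD_p(X,A)$.
\end{prop}

\begin{proof}
Let $(\sigma_n)$ be a Cauchy sequence. After passing to a subsequence, $d_p(\sigma_n,\sigma_{n+1})<2^{-n}$. By Lemma~\ref{l:lift}(2), we can successively choose lifts $x^n$ of $\sigma_n$ with $d_L(x^n,x^{n+1})<2^{-n}$. For each $i$, the sequence $(x^n_i)_n$ is Cauchy in $X$; call its limit $x_i$. Fatou's lemma gives $d_L(x^n,x)\leq2^{1-n}$. Thus $x\in L$, and $\sigma_n\to[x]$ by Lemma~\ref{l:lift}(1).
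\end{proof}

\begin{prop}\label{p:separable}
If $X$ is separable, so is $\DD_p(X,A)$.
\end{prop}

\begin{proof}
Let $S\subset X$ be countable and dense. Given a list $(x_i)_{i\in\NN}$ of $\sigma\in\DD_p(X,A)$, choose $N$ with $\sum_{i>N}h(x_i)^p<\eps$, and then $s_1,\dots,s_N\in S$ with $\sum_{i\leq N}d(x_i,s_i)^p<\eps$. By Lemma~\ref{l:match}, $d_p(\sigma,[s])^p<2\eps$. So the countably many finite diagrams with points in $S$ are dense.
\end{proof}

\section{Optimal matchings and geodesics}\label{s:geo}

In this section, we show that the infimum in Lemma~\ref{l:match} is attained, and use this to construct geodesics.

\begin{lem}\label{l:opt}
Let $(x_i)_{i\in\NN}$ and $(y_j)_{j\in\NN}$ be lists of diagrams in $\DD_p(X,A)$. There is a matching of least cost between them.
\end{lem}

\begin{proof}
Interleave the lists as $z=(x_1,y_1,x_2,y_2,\dots)$, and note that $h(z_l)\to0$. Let $\overline\NN=\NN\cup\{\infty\}$ be the one-point compactification of $\NN$. Encode a matching by the map $m\colon\NN\to\overline\NN$ which sends each index of $z$ to its partner, or to $\infty$ if it has none. The maps so obtained are those for which
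\[
m(k)=l\ \Longrightarrow\ m(l)=k\text{ and }k-l\text{ is odd}\qquad(k,l\in\NN).
\]
These conditions are closed, since the points of $\NN$ are isolated in $\overline\NN$. So the matchings form a compact subset $\mathcal M$ of $\overline\NN^{\,\NN}$.

Charging each matched pair to its smaller index, we have
\begin{equation}\label{e:cost}
\operatorname{cost}(m)^p=\sum_{k\in\NN}c_k(m(k)),\qquad\text{where}\quad
c_k(l)=\begin{cases}0&\text{if }l\leq k,\\ d(z_k,z_l)^p&\text{if }k<l<\infty,\\ h(z_k)^p&\text{if }l=\infty.\end{cases}
\end{equation}
Each $c_k$ is lower semicontinuous on $\overline\NN$, because $d(z_k,z_l)\geq h(z_k)-h(z_l)$ and $h(z_l)\to0$. A sum of non-negative lower semicontinuous functions is lower semicontinuous, so the cost attains its minimum on $\mathcal M$.
\end{proof}

A matching of cost zero exists only between lists of the same diagram, so the lemma also shows that $d_p$ separates diagrams. Pairing each unmatched term with a nearest point of $A$ gives the following.

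\begin{cor}\label{c:opt}
If $A$ is distance minimizing, any $\sigma,\tau\in\DD_p(X,A)$ have a pairing of cost $d_p(\sigma,\tau)$.
\end{cor}

\begin{prop}\label{p:geo}
If $X$ is geodesic and $A$ is distance minimizing, then $\DD_p(X,A)$ is geodesic.
\end{prop}

\begin{proof}
Let $(u_k,v_k)$ be a pairing of $\sigma$ and $\tau$ of cost $D=d_p(\sigma,\tau)$, and let $\gamma_k$ be a geodesic from $u_k$ to $v_k$. The diagram $\xi(t)=[(\gamma_k(t))_k]$ lies in $\DD_p(X,A)$, as $h(\gamma_k(t))\leq h(u_k)+d(u_k,v_k)$. The pairing $(\gamma_k(s),\gamma_k(t))$ gives $d_p(\xi(s),\xi(t))\leq|s-t|D$. Since $d_p(\xi(0),\xi(1))=D$, the triangle inequality forces equality.
\end{proof}

\section{Non-negative curvature}\label{s:curv}

In this section, we sum the inequality \eqref{e:T} over the coordinates of $L$, with $p=2$.

\begin{prop}\label{p:curv}
If $X$ is a non-negatively curved Alexandrov space and $A$ is distance minimizing, then \eqref{e:T} holds in $\DD_2(X,A)$.
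\end{prop}

\begin{proof}
Fix a diagram $\rho$, a geodesic $\xi$ of length $D$, and $t\in(0,1)$. Let $w$ be a lift of $\xi(t)$. By Corollary~\ref{c:opt} and Lemma~\ref{l:lift}(2), there are lifts $x,y,z$ of $\xi(0),\xi(1),\rho$ with
\[
d_L(w,x)=tD,\qquad d_L(w,y)=(1-t)D,\qquad d_L(w,z)=d_2(\xi(t),\rho).
\]
Put $\alpha_i=d(x_i,w_i)$ and $\beta_i=d(w_i,y_i)$. Then
\[
D\leq d_L(x,y)\leq\|\alpha+\beta\|_2\leq\|\alpha\|_2+\|\beta\|_2=D .
\]
Equality throughout gives $d(x_i,y_i)=\alpha_i+\beta_i$ and $(1-t)\alpha_i=t\beta_i$ for every $i$. So $w_i$ is the point at time $t$ on a geodesic from $x_i$ to $y_i$. Apply \eqref{e:T} to this geodesic and $z_i$, sum over $i$, and use Lemma~\ref{l:lift}(1):
\begin{align*}
d_2(\rho,\xi(t))^2=d_L(z,w)^2&\geq(1-t)\,d_L(z,x)^2+t\,d_L(z,y)^2-t(1-t)D^2\\
&\geq(1-t)\,d_2(\rho,\xi(0))^2+t\,d_2(\rho,\xi(1))^2-t(1-t)D^2.\qedhere
\end{align*}
\end{proof}

\subsection*{Proof of Theorem~\ref{t:B}}
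Items (1), (2), and (3) are Propositions~\ref{p:complete}, \ref{p:separable}, and~\ref{p:geo}. Item (4) follows from (1), (3), and Proposition~\ref{p:curv}.\qed

\begin{rem}
When $A$ is distance minimizing, Lemma~\ref{l:lift} and Corollary~\ref{c:opt} say that $x\mapsto[x]$ is a submetry: it maps each closed ball onto the closed ball of the same radius. For $X=\R^{2n}$ and $p=2$, its domain $L$ is isometric to a Hilbert space.
\end{rem}

\section{The space of directions at the empty diagram}\label{s:dir}

In this section, $p=2$ and $(X,A)$ is as in Theorem~\ref{t:B}(4). Every diagram is the endpoint of a radial geodesic, and the proof of Proposition~\ref{p:geo} shows that these paths are indeed geodesics. Along a shortest geodesic $\xi_i$ from $A$ to $x_i$ we have $h(\xi_i(t))=t\,h(x_i)$.

\begin{lem}\label{l:angle}
Formula \eqref{e:angle} holds.
\end{lem}

\begin{proof}
Index the points by positive integers. Put $a_i=h(x_i)$, $b_j=h(y_j)$, and
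\[
w_{ij}(t)=\max\Big\{0,\ \frac{t^2a_i^2+t^2b_j^2-d(\xi_i(t),\eta_j(t))^2}{2t^2}\Big\}.
\]
By Lemma~\ref{l:match}, the quotient in \eqref{e:cos} for $\xi$ and $\eta$ equals $\sup_M\sum_{(i,j)\in M}w_{ij}(t)$, the supremum being over all matchings. Taking positive parts is harmless, as pairs with a negative contribution can be unmatched. As $t\to0$, the number $w_{ij}(t)$ tends to $a_ib_j\max\{0,\cos\angle(\xi_i,\eta_j)\}$ if $\xi_i(0)=\eta_j(0)$, and to $0$ otherwise.

It remains to see that the sums converge uniformly in $M$. Since $d(\xi_i(t),\eta_j(t))\geq t|a_i-b_j|$, we have $0\leq w_{ij}(t)\leq a_ib_j$. By the Cauchy--Schwarz inequality, the pairs of $M$ with $\max\{i,j\}>N$ contribute at most
\[
\|(a_i)_{i>N}\|_2\,\|b\|_2+\|a\|_2\,\|(b_j)_{j>N}\|_2 .
\]
This bound is independent of $M$ and $t$ and tends to $0$ as $N\to\infty$. Only finitely many pairs have $i,j\leq N$, so the convergence is uniform.
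\end{proof}

\subsection*{Proof of Theorem~\ref{t:C}}
Any geodesic $\gamma$ leaving $\emp$ has the direction of a radial one, because its first half is the only geodesic from $\emp$ to $\gamma(1/2)$. Taking $M=\varnothing$ in \eqref{e:angle} shows that all angles are at most $\pi/2$. Next, let $\eta$ consist of the first $N$ components of a radial geodesic $\xi$. Matching these components with themselves in \eqref{e:angle} gives $\cos\angle(\xi,\eta)\geq|\eta|/|\xi|$, which tends to $1$ as $N\to\infty$. Both conclusions pass to the completion $\Sigma_{\emp}$.\qed

\section{Dimension of spaces of Euclidean diagrams}\label{s:dim}

In this section, we deduce Theorem~\ref{t:E} from the presence of large cubes.

\begin{lem}\label{l:cube}
For all $N\in\NN$ and $R>0$, the cube $([0,R]^N,\|\cdot\|_p)$ embeds isometrically in $\DD_p(\R^{2n},\Delta_n)$.
\end{lem}

\begin{proof}
Let $\nu$ be a unit vector orthogonal to $\Delta_n$, and let $K=(N+1)R$. Send $u\in[0,R]^N$ to the diagram with points $(kK+u_k)\nu$, $k=1,\dots,N$. For two points $u,v$ of the cube, the identity matching costs $\|u-v\|_p\leq NR$. Any other matching either leaves a point unmatched or matches two different indices, and so costs at least $K-R=NR$.
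\end{proof}

\subsection*{Proof of Theorem~\ref{t:E}}
The covering, Hausdorff, and Assouad dimensions of an $N$-cube equal $N$, and they do not increase on passing to closed subspaces \cite{HW,Fra}. So they are infinite for $\DD_p(\R^{2n},\Delta_n)$.

If the asymptotic dimension were less than $N$, there would be a cover by sets of diameter at most some $D$, with every unit ball meeting at most $N$ of them. Intersect this cover with an embedded $N$-cube of side $R>D$ and take closures. We get a closed cover of the cube, finite by compactness, in which no set meets two opposite faces. Lebesgue's covering theorem \cite[Theorem IV 2]{HW} states that $N+1$ members of any such cover share a point. The unit ball at that point gives a contradiction. Finally, the Assouad--Nagata dimension is at least the asymptotic dimension \cite{LS}.\qed

\appendix

\section{Fr\'echet means}\label{s:mean}

Here we repeat the proof of Lemma~\ref{l:opt} while letting one of the diagrams vary.

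\begin{lem}\label{l:weak}
Let $X$ be proper and let $(\sigma_n)$ be a bounded sequence in $\DD_p(X,A)$. After passing to a subsequence, there is $\sigma\in\DD_p(X,A)$ such that $d_p(\sigma,\tau)\leq\liminf_n d_p(\sigma_n,\tau)$ for every $\tau\in\DD_p(X,A)$.
\end{lem}

\begin{proof}
List $\sigma_n$ as $(x^n_i)_{i\in\NN}$ with non-increasing heights. Then $h(x_i^n)\leq Ci^{-1/p}$, where $C=\sup_nd_p(\sigma_n,\emp)$. By a diagonal argument we may assume that, for each $i$, the sequence $(x^n_i)_n$ either converges to a point $x_i$ or eventually leaves every bounded set. In the second case, let $x_i$ be any point of $A$. In both cases $h(x_i)\leq\liminf_nh(x^n_i)$, so $\sigma=[x]$ lies in $\DD_p(X,A)$ by Fatou's lemma.

Fix $\tau$ and a list $(y_j)_{j\in\NN}$ of it. Interleave $y$ with $x^n$ and with $x$ to obtain $z^n$ and $z$, and define $c^n_k$ and $c_k$ as in \eqref{e:cost}. Let $m_n\in\mathcal M$ be a matching of least cost between $x^n$ and $y$. Pass to a subsequence along which $d_p(\sigma_n,\tau)$ tends to its lower limit and $m_n\to m\in\mathcal M$. We claim that
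\[
c_k(m(k))\leq\liminf_n c_k^n(m_n(k))\qquad\text{for every }k.
\]
If $m(k)=l<\infty$, then $m_n(k)=l$ for large $n$, so $d(z^n_k,z^n_l)$ is bounded. One of these two points is a fixed term of $y$. The other is therefore bounded and converges, and $c^n_k(l)\to c_k(l)$. If $m(k)=\infty$, then $m_n(k)\to\infty$. Since $\sup_nh(z^n_l)\to0$ as $l\to\infty$, we get $c^n_k(m_n(k))^{1/p}\geq h(z^n_k)-o(1)$, and the claim follows in this case too. Summing over $k$ with Fatou's lemma gives $d_p(\sigma,\tau)\leq\operatorname{cost}(m)\leq\lim_nd_p(\sigma_n,\tau)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:D}}
A minimizing sequence $(\sigma_n)$ for $F$ is bounded, because $d_p(\sigma_n,\emp)^2\leq2F(\sigma_n)+2F(\emp)$. For the diagram $\sigma$ of Lemma~\ref{l:weak}, Fatou's lemma gives $F(\sigma)\leq\liminf_nF(\sigma_n)=\inf F$.\qed

\medskip

A measure has \emph{rate of decay} $q$ if $\mu\{\tau:d_p(\emp,\tau)>r\}=O(r^{-q})$ as $r\to\infty$. For $q>2$ this gives
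\[
F(\emp)=\int_0^\infty2r\,\mu\{\tau:d_p(\emp,\tau)>r\}\,dr<\infty,
\]
so Theorem~\ref{t:D} applies. The last example shows that properness cannot be replaced by completeness and separability.

\begin{example}\label{x:mean}
Let $X=\{a,x,y,z_1,z_2,\dots\}$ and $A=\{a\}$. Put $d(x,z_k)=d(y,z_k)=1+1/k$, and let all other distances between distinct points be $2$. Let $\mu$ give mass $1/2$ to each of the one-point diagrams $[x]$ and $[y]$. By Lemma~\ref{l:opt}, distinct diagrams are more than $1$ apart, and $d_p([x],[y])=2$. Hence $F>1$ everywhere, whereas $F([z_k])\to1$. So $\mu$ has no Fr\'echet mean.
\end{example}

\end{document}
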